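\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,a4wide,lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\act}{\mathfrak{a}}
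\newcommand{\blank}{{-}}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vect}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\coev}{\mathsf{coev}}

\title{Normal gabi-monads are Hopf monads on a subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18C15, 18D15, 18C20; Secondary: 18M50, 16T05}

\begin{document}

\begin{abstract}
  The reconstruction theorem of Halbig, Saracco, and Zorman matches gabi-monads with \emph{skew}-closed structures on Eilenberg--Moore categories.
  We prove the corresponding theorem for genuinely closed structures.
  On a closed monoidal category in which idempotents split, a gabi-monad is normal if and only if it inverts the tensor multiples of its parametric mates, if and only if it restricts to a left Hopf monad on a full closed subcategory containing its algebras.
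  In particular, its Eilenberg--Moore category is then monoidal.
  Over a braided, locally presentable base, the normal gabi-monads are exactly the composites of a reflection onto an exponential ideal with a left Hopf monad, and this factorisation can be made canonical.
  A finite-dimensional example over the Kronecker algebra shows that the braiding is needed, and that the theorem ``normal gabi-algebras are Hopf'' fails over noncommutative base rings.
  We also construct a unital normal gabi-algebra over a field that is not Hopf.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A left Hopf monad \(T\) on a closed monoidal category \(\cC\) passes both the tensor product and the internal hom of \(\cC\) on to the Eilenberg--Moore category \(\cC^T\), and this property characterises left Hopf monads~\cite{BLV}.
Berger, Saracco, and Vercruysse~\cite{BSV} asked what is left when only the internal hom is lifted.
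The resulting structure is the \emph{gabi-monad} of Halbig, Saracco, and Zorman~\cite{HSZ}.
Their reconstruction theorem~\cite[Theorem~3.6]{HSZ}, which builds on~\cite[Theorem~3.4]{BSV}, puts gabi-monad structures on \(T\) in bijection with lifts of the closed structure of \(\cC\) to a \emph{skew}-closed structure on \(\cC^T\).

A skew-closed category is closed in the full sense only if it satisfies three normality conditions.
Two of these concern hom-sets, and are not inherited along the forgetful functor.
A gabi-monad is called \emph{normal} if \(\cC^T\) satisfies all three.
For algebras over a commutative ring, normal gabi-algebras are Hopf algebras~\cite[Theorem~5.12]{BSV}.
For monads, two things are known.
First, a gabi-monad is left Hopf if and only if its \emph{parametric mates}
\[
  \tau_{X,\mb M}\colon TX\otimes M\to T(X\otimes M),\qquad X\in\cC,\ \mb M\in\cC^T,
\]
are invertible~\cite[Theorem~4.18]{HSZ}.
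Second, if the base is braided, the reflection onto an exponential ideal containing the unit is a normal gabi-monad, and it need not be Hopf~\cite[Theorems~6.11 and~6.15]{HSZ}.
These results do not say which gabi-monads are normal, or whether \(\cC^T\) then has a tensor product, or how far a normal gabi-monad can be from a Hopf monad.

\medskip
We answer all three questions.
Our main result carries the reconstruction theorem from skew-closed to closed structures.
Call a full subcategory of \(\cC\) \emph{admissible} if it contains the unit, is stable under the internal hom, and is closed monoidal for the inherited closed structure.
Its tensor product may differ from that of \(\cC\).

\begin{reptheorem}{thm:main}
  Let \(T\) be a gabi-monad on a closed monoidal category \(\cC\) in which idempotents split.
  The following are equivalent:
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=0.9cm]
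    \item \(T\) is normal;
    \item \(\cC^T\) is associative normal;
    \item \(T(Y\otimes\tau_{X,\mb M})\) is invertible for all \(X,Y\in\cC\) and \(\mb M\in\cC^T\);
    \item \(T\) restricts to a left Hopf monad on an admissible subcategory containing all algebras;
    \item \(\cC^T\) is closed monoidal for the lifted internal hom.
  \end{enumerate}
  If \(\cC\) is braided, it suffices to take \(Y=\tu\) in \textnormal{(c)}.
\end{reptheorem}

Over a braided base, therefore, \(T\) is Hopf exactly when the mates \(\tau\) are invertible, and normal exactly when the morphisms \(T\tau\) are.
No colimits in \(\cC^T\) and no exactness of \(T\) are assumed.
The splitting of idempotents enters only in (c)\(\Rightarrow\)(d); we do not know whether (c) implies (a) without it.

The obstruction to being Hopf on all of \(\cC\) turns out to be a condition on objects alone.

\begin{reptheorem}{thm:hopf}
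  A gabi-monad \(T\) on a closed monoidal category \(\cC\) is Hopf if and only if \(\cC^T\) is associative normal and every object \(TX\otimes TY\) is a retract, in \(\cC\), of an algebra.
\end{reptheorem}

This extends the theorem of~\cite{BSV} to monoids in any closed monoidal category, and to arbitrary monads on sets, on vector spaces, and on rigid categories.
It also gives a one-sided counterpart of the result on \(*\)-autonomous categories in~\cite[Theorem~5.8]{HSZ}.
See Corollary~\ref{cor:hopf}.

The subcategory that we use for~(d) consists of the retracts of algebras, and it need not be reflective.
One would like a reflective one, since \(T\) would then be a composite of the two known kinds of normal gabi-monad.
This can be achieved over a braided base.
We call a left Hopf monad \(H\) \emph{reduced} if a morphism \(f\) is invertible as soon as all \(H(Y\otimes f)\) are.

\begin{reptheorem}{thm:braided}
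  Let \(\cC\) be a braided closed monoidal category that is complete, well-powered, and has a small strong generator.
  Up to isomorphism, normal gabi-monads on \(\cC\) correspond bijectively to pairs consisting of a reflective exponential ideal \(\cL\subseteq\cC\) containing \(\tu\) and a reduced left Hopf monad on \(\cL\).
\end{reptheorem}

The size conditions hold in every locally presentable category, and they place no restriction on the monad.
Without a braiding the statement is false.
In Theorem~\ref{thm:kronecker} we construct a normal gabi-monad \(H\otimes_{R^e}\blank\) on bimodules over the Kronecker algebra \(R\), with \(H\) finite-dimensional, that is not Hopf on any reflective admissible subcategory containing its algebras.
In particular, the theorem of~\cite{BSV} does not extend to noncommutative base rings.

Theorem~\ref{thm:main} shows that associative normality implies the two unit conditions.
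The converse fails even for algebras over a field: Theorem~\ref{thm:unital} gives a gabi-algebra that is unital normal but not Hopf.
Unlike the examples of~\cite[\S4.5]{BSV}, which were generalised in~\cite{BFS}, it does not come from a one-sided Hopf algebra.

The idempotent case of our arguments goes back to Day's reflection theorem~\cite{Day} and its skew version by Lack and Street~\cite{LS}.
The reflector in Theorem~\ref{thm:braided} is a variant of the idempotent core of a monad, and we construct it by the method of Fakir~\cite{Fakir} and Cassidy--H\'ebert--Kelly~\cite{CHK}; see~\cite{LW} for the enriched theory.

\medskip
Section~\ref{sec:prelim} collects what we need about closed categories and gabi-monads.
The main theorem is proved in Section~\ref{sec:reconstruction}.
Section~\ref{sec:hopf} contains the Hopf criterion and the factorisation over a braided base, and Section~\ref{sec:examples} the three counterexamples.

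\section{Closed categories and gabi-monads}\label{sec:prelim}

We use the conventions of~\cite{HSZ}.
All closed structures are left ones, and all categories are locally small.

\subsection{Normality}

Let \((\cD,[\blank,\blank],\tu,\Gamma,i,j)\) be a skew-closed category~\cite{Street,UVZ}.
Its structure morphisms have the form
\[
  \Gamma^M_{V,Z}\colon[V,Z]\to[[M,V],[M,Z]],\qquad i_M\colon[\tu,M]\to M,\qquad j_M\colon\tu\to[M,M].
\]
For \(g\colon P\to[M,V]\) and \(Z\in\cD\), put
\[
  p^g_Z\coloneqq[g,[M,Z]]\circ\Gamma^M_{V,Z}\colon[V,Z]\to[P,[M,Z]].
\]

\begin{definition}
  The category \(\cD\) is \emph{left normal} if the maps \(\cD(M,N)\to\cD(\tu,[M,N])\), \(f\mapsto[f,N]\circ j_N\), are bijective.
  It is \emph{right normal} if \(i\) is invertible, and \emph{associative normal} if the maps
  \[
    \hat\Gamma_{K,P,M,Z}\colon\int^{V}\cD(K,[V,Z])\times\cD(P,[M,V])\to\cD(K,[P,[M,Z]]),\qquad(f,g)\mapsto p^g_Z\circ f,
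  \]
  are bijective.
  It is \emph{unital normal} if the first two conditions hold, and \emph{normal-closed} if all three do.
  A normal-closed category in which every \([M,\blank]\) has a left adjoint \(\blank\otimes M\) is \emph{closed monoidal}.
\end{definition}

By~\cite[Theorems~2.10 and~3.8]{UVZ}, the last notion agrees with that of a monoidal category in which every \(\blank\otimes M\) has a right adjoint.
We suppress associators and unitors, and write \(\coev\colon X\to[M,X\otimes M]\) for the unit of the adjunction.

Say that \(g\colon P\to[M,Q]\) is \emph{universal} if it exhibits \(Q\) as a representing object of \(\cD(P,[M,\blank])\).
The next lemma is a pointwise form of a standard fact.

\begin{lemma}\label{lem:yoneda}
  Let \(g\colon P\to[M,Q]\) be a morphism in a skew-closed category \(\cD\), and let \(Z\in\cD\).
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
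    \item If \(g\) is universal, then \(\hat\Gamma_{K,P,M,Z}\) is bijective for all \(K\) if and only if \(p^g_Z\) is invertible.
    \item If \(\cD\) is closed monoidal and \(r\colon P\otimes M\to Q\) is the transpose of \(g\), then \(p^g_Z\) is \([r,Z]\) followed by the canonical isomorphism \([P\otimes M,Z]\cong[P,[M,Z]]\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (1), the Yoneda lemma identifies the coend with \(\cD(K,[Q,Z])\) and \(\hat\Gamma_{K,P,M,Z}\) with \(\cD(K,p^g_Z)\).
  In (2), we have \(g=[M,r]\circ\coev\), so naturality of \(\Gamma\) gives \(p^g_Z=p^{\coev}_Z\circ[r,Z]\).
  The morphism \(p^{\coev}_Z\) is the canonical isomorphism.
\end{proof}

\begin{definition}
  A \emph{closed subcategory} of a closed monoidal category \(\cC\) is a replete full subcategory \(\cL\) that contains \(\tu\) and contains \([A,B]\) for all \(A,B\in\cL\).
  It is \emph{admissible} if it is closed monoidal for the inherited skew-closed structure.
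  Its tensor product is then denoted by \(\odot\).
\end{definition}

\begin{lemma}\label{lem:admissible}
  Let \(\cL\) be a closed subcategory of \(\cC\).
  Suppose that for all \(A,B\in\cL\) there is a morphism \(r\colon A\otimes B\to Q\) with \(Q\in\cL\) such that \([r,Z]\) is invertible for all \(Z\in\cL\).
  Then \(\cL\) is admissible, with \(A\odot B=Q\).
\end{lemma}

\begin{proof}
  Being full in \(\cC\), the category \(\cL\) is unital normal.
  Applying \(\cC(\tu,\blank)\) to \([r,Z]\) shows that \(\cC(r,Z)\) is bijective for \(Z\in\cL\).
  Hence the transpose \(g\colon A\to[B,Q]\) of \(r\) is universal in \(\cL\), and \([B,\blank]\colon\cL\to\cL\) has a left adjoint.
  By Lemma~\ref{lem:yoneda}(2), applied in \(\cC\), each \(p^g_Z\) with \(Z\in\cL\) is invertible.
  By Lemma~\ref{lem:yoneda}(1), applied in \(\cL\), the category \(\cL\) is associative normal.
\end{proof}

\subsection{Gabi-monads and their mates}

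From now on, \(\cC\) is a closed monoidal category and \((T,\mu,\eta)\) is a monad on \(\cC\), with Eilenberg--Moore adjunction \(F\dashv U\).
Algebras are written \(\mb M=(M,\act_M)\).
We also call an object of \(\cC\) an algebra if it admits a \(T\)-algebra structure.

A gabi-monad structure on \(T\) consists of an action \(\act_\tu\colon T\tu\to\tu\) and a natural transformation \(s_{X,Y}\colon T[TX,Y]\to[X,TY]\), subject to the axioms of~\cite[Definition~3.3]{HSZ}.
We use these axioms only through the following theorem.
Put
\[
  \gamma^{\mb M}_X\coloneqq s_{M,X}\circ T[\act_M,X]\colon T[M,X]\to[M,TX].
\]

\begin{theorem}[{\cite[Theorem~3.6]{HSZ}, \cite[Theorem~3.4]{BSV}}]\label{thm:HSZ-rec}
  Gabi-monad structures on \(T\) are in bijection with skew-closed structures on \(\cC^T\) for which \(U\) is strict closed.
  The unit of \(\cC^T\) is \((\tu,\act_\tu)\), and \([\mb M,\mb N]\) is the object \([M,N]\) with the action \([M,\act_N]\circ\gamma^{\mb M}_N\).
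\end{theorem}

A gabi-monad is \emph{normal} if \(\cC^T\) is normal-closed.
Right normality always holds, because \(U\) is conservative.
An \emph{isomorphism} of gabi-monads is an isomorphism of monads that identifies the lifted skew-closed structures.

We say that a gabi-monad is \emph{Hopf} if it is induced by a left Hopf monad structure on \(T\).
In that case \(\cC^T\) is closed monoidal and \(U\) is strict closed monoidal~\cite[Theorem~3.6]{BLV}.
The Hopf structure is then unique, since a lift of the tensor--hom adjunction is determined by the lifted internal hom~\cite[Lemma~4.16]{HSZ}.

The \emph{parametric mate} \(\tau_{X,\mb M}\colon TX\otimes M\to T(X\otimes M)\) is the transpose of
\[
  g_{X,\mb M}\coloneqq\gamma^{\mb M}_{X\otimes M}\circ T\coev\colon TX\to[M,T(X\otimes M)].
\]

\begin{theorem}[{\cite[Theorem~4.18]{HSZ}}]\label{thm:HSZ-hopf}
  A gabi-monad on a closed monoidal category is Hopf if and only if all \(\tau_{X,\mb M}\) are invertible.
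\end{theorem}

\begin{lemma}\label{lem:mates}
  Let \(T\) be a gabi-monad on \(\cC\), let \(X\in\cC\), and let \(\mb P,\mb M,\mb Z\in\cC^T\).
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item The transpose of \(f\colon P\otimes M\to Z\) is a morphism of algebras \(\mb P\to[\mb M,\mb Z]\) if and only if \(f\circ(\act_P\otimes M)=\act_Z\circ Tf\circ\tau_{P,\mb M}\).
    \item The morphism \(g_{X,\mb M}\) is a universal morphism \(FX\to[\mb M,F(X\otimes M)]\) of \(\cC^T\), and \(\tau_{X,\mb M}\circ(\eta_X\otimes M)=\eta_{X\otimes M}\).
    \item A functor on \(\cC\) that inverts \(\tau_{X,FW}\) for all \(W\in\cC\) also inverts \(\tau_{X,\mb M}\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(f\colon X\otimes M\to Z\) have transpose \(\tilde f=[M,f]\circ\coev\).
  By naturality of \(\gamma^{\mb M}\),
  \begin{equation}\label{eq:basic}
    \act_{[M,Z]}\circ T\tilde f=[M,\act_Z\circ Tf]\circ g_{X,\mb M}.
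  \end{equation}
  The right-hand side is the transpose of \(\act_Z\circ Tf\circ\tau_{X,\mb M}\), which gives~(1).

  Now take \(\mb Z=F(X\otimes M)\) and \(f=\eta_{X\otimes M}\).
  Then \eqref{eq:basic} says that \(g_{X,\mb M}\) is the morphism of algebras extending \([M,\eta_{X\otimes M}]\circ\coev\) along \(\eta_X\).
  This gives the formula in~(2).
  It also shows that \(g_{X,\mb M}\) corresponds to the identity under the natural bijections
  \[
    \cC^T(FX,[\mb M,\mb V])\cong\cC(X,[M,V])\cong\cC(X\otimes M,V)\cong\cC^T(F(X\otimes M),\mb V),
  \]
  so it is universal.

  For (3), let \(h\colon\mb M\to\mb N\) be a morphism of algebras.
  The morphisms of algebras \([\mb M,F(X\otimes h)]\circ g_{X,\mb M}\) and \([h,F(X\otimes N)]\circ g_{X,\mb N}\) agree after precomposition with \(\eta_X\), so they are equal.
  Thus \(\tau_{X,\mb M}\) is natural in \(\mb M\).
  The canonical presentation \(FTM\rightrightarrows FM\to\mb M\) is a split coequaliser in \(\cC\).
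  Hence, for any functor \(G\) on \(\cC\), the morphism \(G\tau_{X,\mb M}\) is the one induced on coequalisers by \(G\tau_{X,FTM}\) and \(G\tau_{X,FM}\).
  It is invertible when these two are.
\end{proof}

\section{Reconstruction of normal-closed structures}\label{sec:reconstruction}

Throughout this section, \(T\) is a gabi-monad on a closed monoidal category \(\cC\).
We first translate associative normality at \emph{free} algebras into a property of the mates.
We then find a subcategory in which this property makes the mates invertible.

\subsection{Equivalences relative to a monad}

\begin{definition}
  A morphism \(f\) of \(\cC\) is a \emph{\(T\)-equivalence} if \(Tf\) is invertible, and a \emph{strong \(T\)-equivalence} if \(T(Y\otimes f)\) is invertible for all \(Y\in\cC\).
  An object \(A\) is \emph{local} if \(\cC(f,A)\) is bijective for every \(T\)-equivalence \(f\).
\end{definition}

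Strong \(T\)-equivalences are \(T\)-equivalences.
Both classes have the two-out-of-three property and are stable under retracts in the arrow category.

\begin{lemma}\label{lem:equiv}
  Let \(f\) be a morphism of \(\cC\).
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item It is a \(T\)-equivalence if and only if \(\cC(f,Z)\) is bijective for all algebras \(Z\).
    \item It is a strong \(T\)-equivalence if and only if \([f,Z]\) is invertible for all algebras \(Z\).
    \item Retracts of algebras are local, and a \(T\)-equivalence between local objects is invertible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The morphism \(Tf\) is invertible if and only if \(Ff\) is, and \(\cC^T(Ff,\mb Z)\cong\cC(f,Z)\).
  This proves (1).
  Part (2) follows, since \(\cC(Y\otimes f,Z)\cong\cC(Y,[f,Z])\).
  The first claim of (3) follows from (1), and the second is the Yoneda lemma in the full subcategory of local objects.
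\end{proof}

\begin{proposition}\label{prop:free}
  The following are equivalent:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item the map \(\hat\Gamma_{\mb K,FX,\mb M,\mb Z}\) of \(\cC^T\) is bijective for all \(X\in\cC\) and \(\mb K,\mb M,\mb Z\in\cC^T\);
    \item every \(\tau_{X,\mb M}\) is a strong \(T\)-equivalence;
    \item every \(\tau_{X,FW}\colon TX\otimes TW\to T(X\otimes TW)\) is a strong \(T\)-equivalence.
  \end{enumerate}
  If \(\cC\) is braided, they are also equivalent to:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm,start=4]
    \item every \(\tau_{X,\mb M}\) is a \(T\)-equivalence.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write \(g=g_{X,\mb M}\) and \(\tau=\tau_{X,\mb M}\).
  By Lemmas~\ref{lem:mates}(2) and~\ref{lem:yoneda}(1), condition (1) says that all the morphisms
  \[
    p^g_{\mb Z}\colon[F(X\otimes M),\mb Z]\to[FX,[\mb M,\mb Z]]
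  \]
  of \(\cC^T\) are invertible.
  As \(U\) is strict closed, Lemma~\ref{lem:yoneda}(2) identifies \(Up^g_{\mb Z}\) with \([\tau,Z]\).
  Since \(U\) is conservative, Lemma~\ref{lem:equiv}(2) gives (1)\(\Leftrightarrow\)(2).
  The equivalence of (2) and (3) is Lemma~\ref{lem:mates}(3) for the functors \(T(Y\otimes\blank)\).
  Clearly (2) implies (4).

  Suppose that \(\cC\) is braided and that (4) holds.
  For algebras \(K\) and \(Z\) there are isomorphisms of arrows
  \[
    \cC(K,[\tau,Z])\cong\cC(K\otimes\tau,Z)\cong\cC(\tau\otimes K,Z)\cong\cC(\tau,[K,Z]).
  \]
  The last map is bijective, because \([K,Z]\) is an algebra.
  We have just seen that the source and target of \([\tau,Z]\) are algebras.
  The Yoneda lemma in the full subcategory of \(\cC\) on the algebras therefore shows that \([\tau,Z]\) is invertible.
  This is (2).
\end{proof}

\begin{corollary}\label{cor:N3-N1}
  If every \(\tau_{\tu,\mb M}\) is a \(T\)-equivalence, then \(\cC^T\) is left normal.
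  In particular, \(T\) is normal as soon as \(\cC^T\) is associative normal.
\end{corollary}

\begin{proof}
  The map \(\cC^T(\mb M,\mb N)\to\cC^T(\tu,[\mb M,\mb N])\) is a restriction of the bijection \(\cC(M,N)\cong\cC(\tu,[M,N])\), so it is injective.
  Let \(f\colon M\to N\) be a morphism of \(\cC\) whose transpose \(\tu\to[M,N]\) is a morphism of algebras.
  Lemma~\ref{lem:mates}(1), applied to \(f\) and to \(\id_M\), gives
  \[
    \act_N\circ Tf\circ\tau_{\tu,\mb M}=f\circ(\act_\tu\otimes M)=f\circ\act_M\circ\tau_{\tu,\mb M}.
  \]
  Since \(N\) is an algebra, we may cancel \(\tau_{\tu,\mb M}\) by Lemma~\ref{lem:equiv}(1).
  Thus \(f\) is a morphism of algebras.
  The last claim follows from Proposition~\ref{prop:free}.
\end{proof}

\begin{corollary}\label{cor:idempotent}
  If \(T\) is idempotent, then every \(\tau_{X,\mb M}\) is a \(T\)-equivalence.
  Every idempotent gabi-monad on a braided closed monoidal category is normal.
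\end{corollary}

\begin{proof}
  All components of \(\eta\) are \(T\)-equivalences.
  So is \(\eta_X\otimes M\), because \(\cC(\eta_X\otimes M,Z)\cong\cC(\eta_X,[M,Z])\) and \([M,Z]\) is an algebra whenever \(Z\) is.
  The first claim now follows from the formula in Lemma~\ref{lem:mates}(2).
  Every algebra of an idempotent monad is isomorphic to a free one, so Proposition~\ref{prop:free}(1) is associative normality in this case.
  Conclude by Proposition~\ref{prop:free} and Corollary~\ref{cor:N3-N1}.
\end{proof}

This removes the assumption in~\cite[Theorem~6.11]{HSZ} that the algebras form an exponential ideal, as far as normality is concerned.

\subsection{Restricting a gabi-monad}

Let \(\cL\) be an admissible subcategory of \(\cC\) containing all algebras.
Then \(T\) restricts to a monad \(T_\cL\) on \(\cL\), and \(\cL^{T_\cL}=\cC^T\).
The forgetful functor to \(\cL\) is strict closed.
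By Theorem~\ref{thm:HSZ-rec}, the monad \(T_\cL\) is therefore a gabi-monad on the closed monoidal category \(\cL\), with the same skew-closed category of algebras as \(T\).

\begin{lemma}\label{lem:restrict}
  Suppose that \(T\) satisfies the conditions of Proposition~\ref{prop:free}, and that every strong \(T\)-equivalence between objects of \(\cL\) is invertible.
  Then \(T_\cL\) is Hopf.
\end{lemma}

\begin{proof}
  Free \(T_\cL\)-algebras are free \(T\)-algebras, so \(T_\cL\) satisfies Proposition~\ref{prop:free}(1).
  By that proposition, its mates \(TX\odot M\to T(X\odot M)\) are strong \(T_\cL\)-equivalences.
  The criterion of Lemma~\ref{lem:equiv}(2) involves only the internal hom and the algebras, which are the same for \(T\) and \(T_\cL\).
  Hence these mates are strong \(T\)-equivalences between objects of \(\cL\), and so they are invertible.
  Apply Theorem~\ref{thm:HSZ-hopf}.
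\end{proof}

Let \(\cR_T\) be the full subcategory of \(\cC\) on the retracts of algebras.
An object \(A\) lies in \(\cR_T\) if and only if \(\eta_A\) is a split monomorphism.
Indeed, if \(v\circ u=\id_A\) with \(u\colon A\to Z\) and \(\mb Z\in\cC^T\), then \(v\circ\act_Z\circ Tu\) is a retraction of \(\eta_A\).

\begin{lemma}\label{lem:retracts}
  Suppose that idempotents split in \(\cC\) and that \(T\) satisfies the conditions of Proposition~\ref{prop:free}.
  Then \(\cR_T\) is admissible.
\end{lemma}

\begin{proof}
  The unit is an algebra.
  For \(A,B\in\cR_T\), the object \([A,B]\) is a retract of the algebra \([TA,TB]\).
  Thus \(\cR_T\) is a closed subcategory.

  Put \(u\coloneqq\eta_A\otimes\eta_B\colon A\otimes B\to TA\otimes TB\), and choose a retraction \(v\) of \(u\).
  Consider the strong \(T\)-equivalence
  \[
    \tau\coloneqq\tau_{A,FB}\colon TA\otimes TB\to T(A\otimes TB).
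  \]
  Its target is an algebra.
  By Lemma~\ref{lem:equiv}(1), there is a unique endomorphism \(e\) of \(T(A\otimes TB)\) with \(e\tau=\tau uv\).
  As \(ee\tau=\tau uvuv=e\tau\), uniqueness shows that \(e\) is idempotent.
  Split it as \(e=u'v'\), where \(u'\colon Q\to T(A\otimes TB)\) and \(v'u'=\id_Q\).
  Then \(Q\in\cR_T\).
  The morphism \(r\coloneqq v'\tau u\colon A\otimes B\to Q\) satisfies
  \[
    u'r=e\tau u=\tau uvu=\tau u
    \qquad\text{and}\qquad
    rv=v'\tau uv=v'e\tau=v'\tau.
  \]
  So \(r\) is a retract of \(\tau\) in the arrow category, and hence a strong \(T\)-equivalence.
  Therefore \([r,Z]\) is invertible for all algebras \(Z\), and then also for all \(Z\in\cR_T\).
  Lemma~\ref{lem:admissible} applies.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{thm:main}
  Let \(T\) be a gabi-monad on a closed monoidal category \(\cC\) in which idempotents split.
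  The following are equivalent:
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=0.9cm]
    \item \(T\) is normal;
    \item \(\cC^T\) is associative normal;
    \item \(T(Y\otimes\tau_{X,\mb M})\) is invertible for all \(X,Y\in\cC\) and \(\mb M\in\cC^T\);
    \item \(T_\cL\) is Hopf for some admissible subcategory \(\cL\) containing all algebras;
    \item \(\cC^T\) is closed monoidal for the lifted internal hom.
  \end{enumerate}
  In \textnormal{(c)} it suffices to take \(\mb M\) free, and in \textnormal{(d)} one may take \(\cL=\cR_T\).
  If \(\cC\) is braided, it suffices to take \(Y=\tu\) in \textnormal{(c)}.
\end{theorem}

\begin{proof}
  The implications (e)\(\Rightarrow\)(a)\(\Rightarrow\)(b) hold by definition.
  Proposition~\ref{prop:free} gives (b)\(\Rightarrow\)(c) and the two simplifications of~(c).

  Assume (c).
  Then \(\cR_T\) is admissible by Lemma~\ref{lem:retracts}.
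  A \(T\)-equivalence between its objects is invertible by Lemma~\ref{lem:equiv}(3).
  Hence Lemma~\ref{lem:restrict} gives (d) with \(\cL=\cR_T\).

  Finally, (d) implies that \(\cL^{T_\cL}\) is closed monoidal.
  This skew-closed category is \(\cC^T\), so (e) holds.
\end{proof}

Combining this with Theorem~\ref{thm:HSZ-rec} gives the reconstruction of closed structures in terms of the monad alone.

\begin{corollary}
  Let \(T\) be a monad on a closed monoidal category \(\cC\) in which idempotents split.
  Normal-closed structures on \(\cC^T\) for which \(U\) is strict closed are in bijection with gabi-monad structures on \(T\) for which the morphisms
  \[
    T(Y\otimes\tau_{X,FW})\colon T(Y\otimes TX\otimes TW)\to T(Y\otimes T(X\otimes TW)),\qquad W,X,Y\in\cC,
  \]
  are invertible.
  Every such structure is closed monoidal.
\end{corollary}

\section{Comparison with left Hopf monads}\label{sec:hopf}

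Theorem~\ref{thm:main} makes a normal gabi-monad Hopf on \emph{some} subcategory.
We now ask how large that subcategory can be: first when it can be all of \(\cC\), and then when it can be reflective.

\subsection{A criterion for being Hopf}

\begin{theorem}\label{thm:hopf}
  For a gabi-monad \(T\) on a closed monoidal category \(\cC\), the following are equivalent:
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=0.9cm]
    \item \(T\) is Hopf;
    \item \(\cC^T\) is associative normal, and \(TX\otimes TY\) is a retract of an algebra for all \(X,Y\in\cC\);
    \item \(\tau_{X,FY}\) is a \(T\)-equivalence and \(TX\otimes TY\) is local for all \(X,Y\in\cC\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  If \(T\) is Hopf, then it is normal and \(TX\otimes TY\) underlies \(FX\otimes FY\).
  So (a) implies (b).
  Proposition~\ref{prop:free} and Lemma~\ref{lem:equiv}(3) show that (b) implies (c).
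  Under (c), each \(\tau_{X,FY}\) is a \(T\)-equivalence between local objects, hence invertible.
  Then all mates are invertible by Lemma~\ref{lem:mates}(3), and Theorem~\ref{thm:HSZ-hopf} gives (a).
\end{proof}

For the reflection onto torsion-free modules over a domain, the second half of (b) is the Pr\"ufer condition of~\cite[Theorem~6.15]{HSZ}.

\begin{corollary}\label{cor:hopf}
  Let \(T\) be a gabi-monad on \(\cC\) such that \(\cC^T\) is associative normal.
  Then \(T\) is Hopf in each of the following cases:
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item \(T\) is conservative;
    \item \(T=A\otimes\blank\) for a monoid \(A\) in \(\cC\);
    \item the functors \([\blank,Z]\), for \(Z\) an algebra, are jointly conservative;
    \item \(\cC\) is \(*\)-autonomous and its dualising object \(d\) is an algebra, for example if \(\cC\) is rigid;
    \item \(\cC\) is the category of modules over a commutative quasi-Frobenius ring, or of bimodules over any quasi-Frobenius ring;
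    \item \(\cC=\Set\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  The mates are strong \(T\)-equivalences by Proposition~\ref{prop:free}.
  They are therefore invertible in cases (1) and (3).
  In case (2), the action \(\act_\tu\colon A\to\tu\) is a retraction of the unit of \(A\).
  So every object \(X\) is a retract of the algebra \(A\otimes X\), and Theorem~\ref{thm:hopf} applies.

  Cases (4) and (5) are instances of (3).
  In (4), the functor \([\blank,d]\) is an equivalence, and in a rigid category we can take \(d=\tu\).
  In (5), the ring is an injective cogenerator for its one-sided modules, so \([\blank,\tu]\) is exact and faithful, and hence conservative.

  In case (6), if some algebra \(Z\) has at least two elements, then \(\Set(\blank,Z)\) is conservative.
  Otherwise \(TX\times TY\) is isomorphic to \(TX\) or to \(TY\), and Theorem~\ref{thm:hopf} applies.
\end{proof}

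For modules over a commutative ring, case (2) is contained in~\cite[Theorem~5.12]{BSV} and~\cite[Corollary~4.19]{HSZ}.
Case (4) should be compared with~\cite[Theorem~5.8]{HSZ}, where a two-sided Hopf structure is obtained from two compatible normal gabi-monad structures.
Here one structure suffices to give a left Hopf monad.

\subsection{Factorisation over a braided base}

In this subsection, \(\cC\) is braided.
An \emph{exponential ideal} is a replete full subcategory \(\cL\) with \([Y,A]\in\cL\) for all \(Y\in\cC\) and \(A\in\cL\).
When it is reflective, we write \(\iota\) for the inclusion, \(L\) for the reflector, and \(\ell_X\colon X\to LX\) for the unit, chosen to be the identity on objects of \(\cL\).

\begin{lemma}\label{lem:composite}
  Let \(\cL\) be a reflective exponential ideal containing \(\tu\).
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item The morphism \([\ell_X,A]\) is invertible for all \(X\in\cC\) and \(A\in\cL\), and \(\cL\) is admissible.
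    \item If \(H\) is a left Hopf monad on \(\cL\), then \(T\coloneqq\iota HL\) is a normal gabi-monad with \(\cC^T=\cL^H\) and \(T_\cL=H\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (1) is due to Day~\cite{Day}.
  We have \(\cC(Y,[\ell_X,A])\cong\cC(\ell_X,[Y,A])\) by the braiding, and the latter map is bijective since \([Y,A]\in\cL\).
  Now apply Lemma~\ref{lem:admissible} with \(r=\ell_{A\otimes B}\).

  For (2), the monad \(T\) restricts to \(H\) on \(\cL\).
  Every \(T\)-algebra is a retract of an object of \(\cL\), so it lies in \(\cL\).
  Thus \(\cC^T=\cL^H\).
  This category is closed monoidal, and its forgetful functor to \(\cC\) is strict closed.
  Conclude by Theorem~\ref{thm:HSZ-rec}.
\end{proof}

For a gabi-monad \(T\), let \(\cL_T\) be the full subcategory of objects \(A\) such that \(\cC(f,A)\) is bijective for every \emph{strong} \(T\)-equivalence \(f\).
By the Yoneda lemma, a strong \(T\)-equivalence between objects of \(\cL_T\) is invertible.
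Recall that a set of objects \(\cG\) is a \emph{strong generator} if the functors \(\cC(G,\blank)\), \(G\in\cG\), are jointly conservative.

\begin{lemma}\label{lem:core}
  If \(\cC\) is complete, well-powered, and has a small strong generator \(\cG\), then \(\cL_T\) is a reflective exponential ideal containing all algebras.
\end{lemma}

\begin{proof}
  The category \(\cL_T\) is closed under limits, and it contains the algebras by Lemma~\ref{lem:equiv}(1).
  If \(f\) is a strong \(T\)-equivalence, then so is \(f\otimes Y\cong Y\otimes f\).
  Since \(\cC(f,[Y,A])\cong\cC(f\otimes Y,A)\), it follows that \(\cL_T\) is an exponential ideal.

  Given \(X\in\cC\), let
  \[
    u\colon X\to X^\sharp\coloneqq\prod_{G\in\cG}[G,T(X\otimes G)]
  \]
  have as components the transposes of the \(\eta_{X\otimes G}\).
  Note that \(X^\sharp\in\cL_T\).
  Let \(LX\) be the intersection of all subobjects of \(X^\sharp\) that lie in \(\cL_T\) and through which \(u\) factors.
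  Then \(LX\in\cL_T\), and \(u\) induces \(\ell\colon X\to LX\).

  We claim that \(\cC(\ell,[G,Z])\) is bijective for every \(G\in\cG\) and every algebra \(Z\).
  Each morphism \(X\otimes G\to Z\) factors through \(\eta_{X\otimes G}\).
  So each morphism \(X\to[G,Z]\) factors through \(u\), and hence through \(\ell\).
  If two morphisms \(LX\to[G,Z]\) agree after precomposition with \(\ell\), then their equaliser is one of the subobjects being intersected.
  It is therefore all of \(LX\), and the claim is proved.

  By the braiding, \(\cC(G,[\ell,Z])\cong\cC(\ell,[G,Z])\).
  As \(\cG\) is a strong generator, \([\ell,Z]\) is invertible.
  Thus \(\ell\) is a strong \(T\)-equivalence with target in \(\cL_T\), and so it is a reflection of \(X\).
\end{proof}

In the present terminology, a left Hopf monad \(H\) is \emph{reduced} if every strong \(H\)-equivalence is invertible.

\begin{theorem}\label{thm:braided}
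  Let \(\cC\) be a braided closed monoidal category that is complete, well-powered, and has a small strong generator.
  The assignments
  \[
    T\mapsto(\cL_T,T_{\cL_T})\qquad\text{and}\qquad(\cL,H)\mapsto\iota HL
  \]
  are, up to isomorphism of monads with their structure, mutually inverse bijections between
  \begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=0.9cm]
    \item normal gabi-monads \(T\) on \(\cC\), and
    \item pairs consisting of a reflective exponential ideal \(\cL\) containing \(\tu\) and a reduced left Hopf monad \(H\) on \(\cL\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let \(T\) be normal.
  By Lemmas~\ref{lem:core} and~\ref{lem:composite}(1), the reflective exponential ideal \(\cL_T\) is admissible and contains all algebras.
  By Proposition~\ref{prop:free} and Lemma~\ref{lem:restrict}, the restriction \(H\coloneqq T_{\cL_T}\) is Hopf.
  It is reduced, because strong \(H\)-equivalences are strong \(T\)-equivalences between objects of \(\cL_T\), by Lemma~\ref{lem:equiv}(2).
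  The monads \(T\) and \(\iota HL\) have the same skew-closed category of algebras, with the same forgetful functor to \(\cC\).
  Hence they are isomorphic gabi-monads.

  Conversely, let \((\cL,H)\) be as in (2).
  By Lemma~\ref{lem:composite}(2), \(T\coloneqq\iota HL\) is a normal gabi-monad with \(T_\cL=H\).
  It remains to show that \(\cL_T=\cL\).
  For a morphism \(f\) of \(\cC\) and an algebra \(Z\), Lemma~\ref{lem:composite}(1) gives \([f,Z]\cong[Lf,Z]\).
  So \(f\) is a strong \(T\)-equivalence if and only if \(Lf\) is a strong \(H\)-equivalence, that is, if and only if \(Lf\) is invertible.
  The objects orthogonal to all morphisms inverted by a reflector are those of the reflective subcategory.
  Hence \(\cL_T=\cL\).
\end{proof}

Consequently, the reflections studied in~\cite[Section~6]{HSZ} account for every failure of the Hopf property over such a base.

\begin{corollary}
  For \(\cC\) as in Theorem~\ref{thm:braided}, every normal gabi-monad on \(\cC\) is Hopf if and only if every reflective exponential ideal containing \(\tu\) is closed under \(\otimes\).
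\end{corollary}

\begin{proof}
  If \(T\) is normal and \(\cL_T\) is closed under \(\otimes\), then each mate is a strong \(T\)-equivalence between objects of \(\cL_T\), and so is invertible.
  Conversely, if the normal gabi-monad \(\iota L\) is Hopf, then tensor products of objects of \(\cL\) are algebras, and hence lie in \(\cL\).
\end{proof}

\section{Counterexamples}\label{sec:examples}

The first two examples show that both uses of a braiding above are necessary.
The third shows that associative normality cannot be traded for the unit conditions.
Throughout, \(k\) is a field.

\subsection{Graded vector spaces}

\begin{example}
  Let \(\cC\) be the category of vector spaces graded by the free monoid on two letters \(p\) and \(q\).
  It is closed monoidal, with
  \[
    (X\otimes Y)_w=\bigoplus_{uv=w}X_u\otimes_kY_v
    \qquad\text{and}\qquad
    [Y,Z]_u=\prod_v\Hom_k(Y_v,Z_{uv}).
  \]
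  The set \(\Sigma=\{1,p,q,pq,pqq\}\) is closed under taking prefixes.
  Hence the objects supported on \(\Sigma\) form a closed subcategory, and truncation to \(\Sigma\) is an idempotent gabi-monad \(T\).
  By Corollary~\ref{cor:idempotent}, every \(T\tau_{X,\mb M}\) is invertible.

  Write \(k_w\) for \(k\) placed in degree \(w\).
  The mate at \(X=M=k_q\) is \(\tau\colon k_{qq}\to0\), and \(T(k_p\otimes\tau)\) is the morphism \(k_{pqq}\to0\).
  So \(T\) is not normal.
  Thus the object \(Y\) in Theorem~\ref{thm:main}(c) cannot be omitted in general.
\end{example}

\subsection{Bimodules over the Kronecker algebra}

Let \(S_n\) be the space of homogeneous polynomials of degree \(n\) in \(k[x,y]\), with \(S_n=0\) for \(n<0\).
Inside the ring of \(2\times2\) matrices over \(k[x,y]\), put
\[
  \omega_n\coloneqq\begin{pmatrix}S_n&S_{n-1}\\S_{n+1}&S_n\end{pmatrix},\qquad R\coloneqq\omega_0,\qquad M\coloneqq\omega_2.
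\]
Then \(\omega_a\omega_b\subseteq\omega_{a+b}\).
In particular, \(R\) is a four-dimensional algebra, the Kronecker algebra, and each \(\omega_n\) is an \(R\)-bimodule.
Let \(e_1,e_2\in R\) be the diagonal matrix units.

Let \(\cC\) be the category of modules over \(R^e=R\otimes_kR\op\), that is, of \(k\)-central \(R\)-bimodules.
It is closed monoidal under \(\otimes_R\), with \([X,Y]\) the bimodule of right \(R\)-linear maps \(X\to Y\).

\begin{lemma}\label{lem:kronecker}
  For \(a,b\geq0\), left multiplication is an isomorphism \(\omega_{b-a}\cong[\omega_a,\omega_b]\).
  In particular, \([M,M]\cong R\) and \([M,R]=0\).
\end{lemma}

\begin{proof}
  As a right module, \(\omega_a\) is the sum of its rows \(P_a\) and \(P_{a+1}\), where \(P_n=(S_n,S_{n-1})\).
  So it suffices to show that multiplication gives \(S_{b-a}\cong\Hom_R(P_a,P_b)\) for \(a,b\geq0\).
  This is clear for \(a=0\), since \(P_0=e_1R\).

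  Let \(a\geq1\).
  A morphism \(P_a\to P_b\) is a pair of linear maps \(f\colon S_a\to S_b\) and \(g\colon S_{a-1}\to S_{b-1}\) with \(f(lv)=l\,g(v)\) for all \(l\in S_1\) and \(v\in S_{a-1}\).
  For each monomial \(w\) of degree \(a-2\), we get \(x\,g(yw)=f(xyw)=y\,g(xw)\).
  Hence the rational function \(h\coloneqq g(v)/v\) is the same for all monomials \(v\) of degree \(a-1\).
  Both \(hx^{a-1}\) and \(hy^{a-1}\) are polynomials, so \(h\) is a polynomial, and it lies in \(S_{b-a}\).
  Then \(g\) is multiplication by \(h\), and so is \(f\), because \(S_a=S_1S_{a-1}\).

  Finally, note that \(\omega_{-2}=0\).
\end{proof}

The bimodule structures of \(R\) and \(M\) define an algebra map
\[
  R^e\to H\coloneqq\End_k(R)\times\End_k(M).
\]

\begin{theorem}\label{thm:kronecker}
  The monad \(T=H\otimes_{R^e}\blank\) on \(\cC\) has the structure of a normal gabi-monad with the following property.
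  If \(\cL\) is an admissible subcategory that contains all algebras and is closed under kernels, then \(T_\cL\) is not Hopf.
  In particular, \(T\) is not Hopf, and it is not the composite of a reflection onto an admissible subcategory with a left Hopf monad.
\end{theorem}

\begin{proof}
  Let \(\cD=\Vect_k\times\Vect_k\), with the tensor product of graded vector spaces truncated above degree one.
  It is closed monoidal, with
  \begin{align*}
    V\boxtimes W&=\big(V_0\otimes W_0,\ (V_0\otimes W_1)\oplus(V_1\otimes W_0)\big),\\
    [V,W]&=\big(\Hom_k(V_0,W_0)\oplus\Hom_k(V_1,W_1),\ \Hom_k(V_0,W_1)\big).
  \end{align*}
  Define \(G\colon\cD\to\cC\) by \(GV=(V_0\otimes_kR)\oplus(V_1\otimes_kM)\).
  This is the Morita equivalence between \(\cD\) and the category of \(H\)-modules, followed by restriction of scalars to \(R^e\).
  Hence \(G\) is monadic, with monad \(T\).

  The actions of \(R\) on \(R\) and on \(M\), together with the zero map on \(M\otimes_RM\), make \(G\) lax monoidal.
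  Its unit constraint is invertible.
  Since the \(\omega_n\) are finite-dimensional, Lemma~\ref{lem:kronecker} gives
  \[
    [GV,GW]\cong\bigoplus_{a,b\in\{0,1\}}\Hom_k(V_a,W_b)\otimes_k\omega_{2(b-a)},
  \]
  where the summand with \((a,b)=(1,0)\) vanishes.
  The closed structure \(G[V,W]\to[GV,GW]\) associated with the lax monoidal one acts by left multiplication on each of the three remaining summands.
  It is therefore invertible, and \(G\) is strong closed.
  By~\cite[Proposition~3.10]{HSZ}, a strong closed right adjoint induces a gabi-monad for which the comparison functor is strong closed.
  Here the comparison functor \(\cD\to\cC^T\) is an equivalence, so \(\cC^T\) is closed monoidal and \(T\) is normal.

  Let \(\cL\) be as in the statement, and suppose that \(T_\cL\) is Hopf.
  The forgetful functor \(\cC^T\to\cL\) then preserves tensor products.
  As \(M=G(0,k)\) and \((0,k)\boxtimes(0,k)=0\), we obtain \(M\odot M=0\).
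  Since \(\cL\) is closed monoidal, it follows that
  \begin{equation}\label{eq:vanish}
    [M,[M,B]]\cong[M\odot M,B]=0\qquad\text{for all }B\in\cL.
  \end{equation}

  Both \(R\oplus R\) and \(M\) are algebras, so \(\cL\) contains the kernel \(A\) of the bimodule map
  \[
    R\oplus R\to M,\qquad(r,r')\mapsto x^2r+xy\,r'.
  \]
  An element of \(A\) has zero diagonal entries, and its pair of lower left entries is a multiple of \((y,-x)\).
  Thus \(A\) is one-dimensional with \(e_2Ae_1=A\).
  The modules \(Re_2\) and \(e_1R\) are one-dimensional as well, so \(A\cong Re_2\otimes_ke_1R\) as a bimodule.
  Therefore, as a right module,
  \[
    M\otimes_RM\otimes_RA\cong(M\otimes_RM)e_2\otimes_ke_1R.
  \]
  The space \((M\otimes_RM)e_2\) is nonzero, since multiplication sends \(x^2e_2\otimes x^2e_2\) to \(x^4e_2\).
  So this right module is a nonzero direct sum of copies of \(e_1R\), and
  \[
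    [M,[M,[A,R]]]\cong[M\otimes_RM\otimes_RA,R]\neq0.
  \]
  As \([A,R]\in\cL\), this contradicts~\eqref{eq:vanish}.

  The last claim follows, because \(\cC\) and its reflective subcategories are closed under kernels.
\end{proof}

\begin{remark}
  The monad in Theorem~\ref{thm:kronecker} is \(k\)-linear and cocontinuous, and \(H\) is a semisimple algebra of dimension \(4^2+12^2=160\).
  So the internal hom of \(R\)-bimodules can lift to a normal-closed structure on the modules over a finite-dimensional \(R^e\)-ring without coming from a Hopf algebroid structure.
  By Corollary~\ref{cor:hopf}(5), this cannot happen when \(R\) is quasi-Frobenius.
\end{remark}

\subsection{A unital normal gabi-algebra}

A \emph{gabi-algebra} is an algebra \(A\) with algebra maps \(\varepsilon\colon A\to k\) and \(\delta\colon A\to A\otimes A\op\), \(\delta(a)=a_+\otimes a_-\), such that
\[
  a_+\varepsilon(a_-)=a,\qquad a_+a_-=\varepsilon(a)1,\qquad a_{++}\otimes a_{-+}\otimes a_{--}a_{+-}=a_+\otimes a_-\otimes1.
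\]
The monad \(A\otimes\blank\) on \(\Vect_k\) is then a gabi-monad, with \((a\cdot f)(m)=a_+f(a_-m)\) on internal homs~\cite{BSV}.
Its mate \(\tau_{k,A}\) is the map
\[
  \beta\colon A\otimes A\to A\otimes A,\qquad a\otimes b\mapsto a_+\otimes a_-b;
\]
see the proof of~\cite[Corollary~4.19]{HSZ}.
Every Hopf algebra is a gabi-algebra with \(\delta(a)=a_{(1)}\otimes S(a_{(2)})\).

We use the fact that there are Hopf algebras over a field whose antipode is not injective~\cite{Schauenburg}.

\begin{theorem}\label{thm:unital}
  Let \(B\) be a Hopf algebra over \(k\) whose antipode has kernel \(J\neq0\).
  The gabi-algebra structure of the Hopf algebra \(B\otimes B\) descends to
  \[
    A\coloneqq(B\otimes B)/(J\otimes J).
  \]
  The category of \(A\)-modules is unital normal, but not associative normal.
  Moreover, there is no bialgebra structure on \(A\) with counit \(\varepsilon\) such that \(\delta(a)=a_{(1)}\otimes S'(a_{(2)})\) for a linear map \(S'\).
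\end{theorem}

\begin{proof}
  The antipode \(S\) of \(B\) is an anti-algebra and anti-coalgebra map.
  Hence \(J\) is an ideal, \(\varepsilon(J)=0\), and \(\Delta(J)\subseteq J\otimes B+B\otimes J\).
  Applying \(\id\otimes S\) to the last inclusion gives \(\delta(J)\subseteq J\otimes B\).
  Put \(E=B\otimes B\) and \(I=J\otimes J\).
  Then \(I\) is an ideal of \(E\) with \(\varepsilon(I)=0\) and \(\delta(I)\subseteq I\otimes E\).
  So \(\varepsilon\) and \(\delta\) descend to \(A=E/I\), and the three identities pass to the quotient.

  The \(A\)-modules form a full subcategory of the \(E\)-modules, with the same unit and the same internal homs.
  Since \(E\) is a Hopf algebra, this subcategory is unital normal.

  Choose \(0\neq c\in J\), and let \(z\) be the image of \(\Delta_E(c\otimes c)\) in \(A\otimes A\).
  In \(E\) we have \(\beta(\Delta_E(a))=a\otimes1\) for every \(a\).
  Since \(c\otimes c\in I\), it follows that \(\beta(z)=0\).
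  On the other hand, the maps \(\pi_1=\id\otimes\varepsilon\) and \(\pi_2=\varepsilon\otimes\id\) from \(E\) to \(B\) vanish on \(I\), and
  \[
    (\pi_1\otimes\pi_2)(z)=c\otimes c\neq0.
  \]
  So \(\beta\) is not injective, and \(A\otimes\blank\) is not Hopf.
  By Corollary~\ref{cor:hopf}(2), the category of \(A\)-modules is not associative normal.

  Finally, suppose that \(\delta(a)=a_{(1)}\otimes S'(a_{(2)})\) for some bialgebra structure on \(A\) with counit \(\varepsilon\).
  Then \(a_{(1)}S'(a_{(2)})=a_+a_-=\varepsilon(a)1\), so \(a\otimes b\mapsto a_{(1)}\otimes a_{(2)}b\) is a left inverse of \(\beta\).
  This is impossible, since \(\beta\) is not injective.
\end{proof}

\end{document}
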